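\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{multirow}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\codes}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Bounds for Secretary and Prophet Matching in Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the optimal competitive ratio of {\em online bipartite hypergraph matching}, also known as the online combinatorial auction problem. Buyers arrive one at a time, each with values for bundles of at most $d$ items, and each must be given a bundle or rejected on arrival.
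Ezra, Feldman, Gravin and Tang gave a secretary algorithm with ratio $(1-o(1))/d$. The best known upper bound was $O(\log d/d)$.
We show that no online algorithm has a ratio above $(12+o(1))/d$, even if all values are $0$ or $1$ and the buyers are drawn i.i.d.\ from a known distribution.
The optimal ratio is therefore $\Theta(1/d)$ in the secretary, prophet, prophet secretary and i.i.d.\ models, and static item prices are optimal among all online algorithms up to a constant factor.
For arbitrary valuations over $n$ items the optimal ratio is $\Theta(1/\sqrt n)$. With $b$ copies of each item the two ratios become $\Theta(d^{-1/b})$ and $\Theta(n^{-1/(b+1)})$, uniformly in $b$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many goods are useful only in combination. A traveler needs a seat on every leg of a trip, and a computing job needs all of its machines at once. A seller who gives such a combination to today's customer may lose several future customers, one for each good sold. It is natural to hope that a good forecast of demand would let the seller avoid much of this loss.

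For a single good, the cost of deciding online is well understood. In the {\em secretary} model, where arbitrary values arrive in random order, the optimal competitive ratio is $1/e$ \cite{Dyn63}. In the {\em prophet} model, where values are independent with known distributions, it is $1/2$ \cite{KS77}. Both constants survive in bipartite matching \cite{KRTV13,FGL15}.

Combinations are captured by {\em online bipartite hypergraph matching}, introduced by Korula and P\'al \cite{KP09}. The offline vertices are items and the online vertices are buyers. An arriving buyer reveals a weight for every bundle of items, and the algorithm gives her one available bundle or nothing. The goal is to maximize the total weight. This is the online combinatorial auction problem, with no restriction on complementarities.

\paragraph{Bundles of bounded size.}
Suppose that bundles have at most $d$ items. In the secretary model, the ratio $\Omega(1/d^2)$ of \cite{KP09} was improved to $1/(ed)$ by Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV13}, and then to $d^{-d/(d-1)}=(1-o(1))/d$ by Ezra, Feldman, Gravin and Tang \cite{EFGT20}. In the prophet model, static item prices achieve $1/(d+1)$ \cite{CCFPW22}. For i.i.d.\ buyers, $(1-e^{-d})/d$ is achievable \cite{MSV24}.

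These analyses lose the factor $d$ in a union bound over the items of a bundle. The loss is unavoidable against a linear programming benchmark (see \cite{MMZ}), but that benchmark can exceed the offline optimum by a factor of about $d$. Against the offline optimum itself, the upper bound $O(\log\log d/\log d)$ of \cite{KRTV13} was improved to $O(\log d/d)$ by Marinkovic, Soto and Verdugo \cite{MSV24}. There is a reason to suspect that $\log d/d$ is the truth. If items were sold independently, each with probability $\frac{\ln d}{2d}$, then a bundle would still be available with probability about $d^{-1/2}$, far more than such an algorithm needs.

\medskip
\noindent{\bf Main Question 1:} Can an online algorithm achieve a ratio of $\omega(1/d)$, at least when the buyers are drawn i.i.d.\ from a known distribution?

\medskip
We show that it cannot.

\medskip
\noindent{\bf Theorem:} In the secretary, prophet, prophet secretary and i.i.d.\ models, the optimal ratio for bundles of size at most $d$ lies between $(1-o(1))/d$ and $(12+o(1))/d$.

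\medskip
In our instance the optimum serves about $d/12$ buyers, while every online algorithm serves at most $1+o(1)$ in expectation. No computational assumption is involved. Thus the algorithm of \cite{EFGT20} and the prices of \cite{CCFPW22} are optimal up to a constant factor among all online algorithms. The weights are $0$ or $1$, and for such weights the greedy algorithm gets $1/(d+1)$ in adversarial order. So in the worst case, i.i.d.\ arrivals from a known distribution improve on greedy by only a constant factor.

\medskip
\noindent{\bf Remark:} The bound $O(1/d)$ also holds when the items form $d$ classes and a bundle has at most one item of each class (Theorem~\ref{thm:partite}). The constraint is then an intersection of $d$ partition matroids.

\paragraph{Bundles of arbitrary size.}
With no bound on the bundles, the natural parameter is the number of items $n$. Treating small and large bundles separately gives a ratio of $\Omega(1/\sqrt n)$. The known upper bounds were $O(\log\log n/\log n)$ \cite{KRTV13} and $O(\log n/\sqrt n)$ \cite{MSV24}.

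\medskip
\noindent{\bf Main Question 2:} What is the optimal ratio for arbitrary valuations, and how does it improve when the seller has several copies of each item?

\medskip
\noindent{\bf Theorem:} In all four models, the optimal ratio for $n$ items is $\Theta(1/\sqrt n)$. With $b$ copies of each item it is $\Theta(n^{-1/(b+1)})$, and it is $\Theta(d^{-1/b})$ for bundles of size at most $d$. The hidden constants are absolute.

\medskip
Our contribution in both theorems is the upper bound. The algorithms are known or follow by standard methods. Table~\ref{tab:results} gives a summary. We do not determine the leading constant. Our bounds are asymptotic and use buyers with many alternative bundles, so they say nothing new about edge arrival, in graphs or in hypergraphs.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & & Secretary & Prophet\\ \hline
\multirow{3}{*}{Bundles of size $\le d$}
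 & LB & $d^{-d/(d-1)}$ \cite{EFGT20} & $1/(d+1)$ \cite{CCFPW22}\\ \cline{2-4}
 & previous UB & \multicolumn{2}{l|}{$O(\log d/d)$ \cite{MSV24}}\\ \cline{2-4}
 & new UB & \multicolumn{2}{l|}{$(12+o(1))/d$ [Theorem~\ref{thm:main}]}\\ \hline
\multirow{3}{*}{$n$ items}
 & LB & \multicolumn{2}{l|}{$\Omega(1/\sqrt n)$ [standard; Lemma~\ref{lem:alg-n}]}\\ \cline{2-4}
 & previous UB & \multicolumn{2}{l|}{$O(\log n/\sqrt n)$ \cite{MSV24}}\\ \cline{2-4}
 & new UB & \multicolumn{2}{l|}{$(\sqrt{12}+o(1))/\sqrt n$ [Theorem~\ref{thm:main}]}\\ \hline
$b$ copies of each item & LB and UB & \multicolumn{2}{l|}{$\Theta(d^{-1/b})$ and $\Theta(n^{-1/(b+1)})$ [Theorem~\ref{thm:cap}]}\\ \hline
\end{tabular}
\caption{Lower bounds (LB) and upper bounds (UB) on the optimal ratio. All upper bounds hold for i.i.d.\ buyers with a known distribution.}
\label{tab:results}
\end{table}

\subsection{Our Techniques}

\paragraph{A guessing game.}
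We start from the instance of \cite{MSV24}, which can be read as a guessing game. There are $r$ kinds of buyers, and each buyer holds random secrets. A bundle encodes the secrets of its own buyer and a guess about each other kind of buyer. A wrong guess makes two bundles intersect. The offline optimum guesses correctly and serves one buyer of every kind, whereas an online algorithm must guess before the secrets are revealed.

In \cite{MSV24} every guess is a single bit and costs $O(1)$ items, so $d=\Theta(r)$. Each served buyer rules out half of the future ones, and about $\log r$ buyers can be served. Longer guesses seem to gain nothing. If each pair of buyers uses its own items, then the set-pair inequality of Bollob\'as \cite{Bol65} shows that checking $s$ bits costs $\Omega(s)$ items per pair. The algorithm then serves $s$ times fewer buyers, but $d$ is $s$ times larger.

\paragraph{Sharing items among guessers.}
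We let all the buyers who guess one secret use the same pool of items. The holder of the secret takes a {\em key} of $O(r)$ items from the pool, and each guesser takes a {\em probe} of $O(1)$ items. Correct probes must avoid the key and one another. Every wrong probe must meet the key. We call this structure a {\em lock}. If a lock admits $\omega(r)$ secrets, then the first served buyer rules out almost everyone else, and the bundles still have size $O(r)$.

\paragraph{Constructing locks.}
A lock is a Ruzsa--Szemer\'edi hypergraph \cite{RS78} whose induced matchings have linear size. The graphs of Fischer et al.\ \cite{FLNRRS02} give probes of size two, but only $r^{\Omega(1/\log\log r)}$ secrets. We use them to check a short fingerprint of a long secret. The secret is a lattice point $\theta$, and for every lattice point $c$ in a box, a small lock holds the number $\|c-\theta\|^2$. A buyer who guesses $\gamma$ probes the small locks at $\gamma+z$ and $\gamma-z$ for the number $\|z\|^2$. The two spheres of radius $\|z\|$ around these points meet only at $\gamma$, so both probes succeed only if $\theta=\gamma$. Varying $z$ spreads the guessers over almost all of the small locks, which keeps the total size linear. The use of spheres goes back to Behrend \cite{Beh46}, and antipodal pairs were used for induced matchings by Alon, Moitra and Sudakov \cite{AMS12}.

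\subsection{Related work}

Instances in which the first accepted element commits the algorithm to an unpromising solution originate with Babaioff et al.\ \cite{BIKK18}. Kleinberg and Weinberg \cite{KW12} used them for intersections of $d$ matroids, where each arrival is a single element. Their upper bound $O(1/\sqrt d)$ was improved by Saxena, Velusamy and Weinberg \cite{SVW23}, and recently to $O(\log d/d)$ by Fotakis, Platanos and Tolias \cite{FPT26}. MacRury, Nuti and Vondr\'ak \cite{MNV26} gave a $1/(d+1)$ prophet inequality for this setting. Theorem~\ref{thm:partite} removes the logarithm when an arrival offers a choice among several elements. It does not do so for single elements.

Without complementarities, constant ratios are known for XOS and subadditive buyers in the prophet model \cite{FGL15,CC23}. For the class MPH-$d$, posted prices achieve $\Omega(1/d)$ \cite{FGL15,DFKL20}. This class contains our valuations, so that bound is also tight among all online algorithms. Large capacities in the secretary model were studied in \cite{KRTV14}.

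\section{Model and Preliminaries}
\label{sec:model}

We write $[r]=\{1,\ldots,r\}$. An instance has a set $R$ of $n$ offline vertices and $m$ online vertices $v_1,\ldots,v_m$, numbered in order of arrival. The algorithm knows $R$ and $m$. Vertex $v_t$ has a weight function $w_t:2^R\to\mathbb R_{\ge0}$ with $w_t(\emptyset)=0$. The sets $S$ with $w_t(S)>0$ are the {\em bundles} of $v_t$, and the pairs $(v_t,S)$ are the hyperedges. The instance is {\em $d$-bounded} if every bundle has size at most $d$.

In round $t$ the algorithm sees $w_t$. It either rejects $v_t$ or {\em serves} it with a bundle disjoint from all bundles used before. The decision is final. We write $\alg$ for the total weight collected and $\opt$ for the maximum weight of a matching. Allowing free disposal, that is, replacing $w_t(S)$ by $\max_{T\subseteq S}w_t(T)$, changes neither the offline nor the online optimum.

\paragraph{Secretary model}
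An adversary chooses $m$ weight functions, and they arrive in uniformly random order.

\paragraph{Prophet models}
The weight functions are independent and their distributions are known. The order is fixed in advance in the {\em prophet} model, and is uniformly random in the {\em prophet secretary} model. In the {\em i.i.d.}\ model all the distributions are equal.

\medskip
An algorithm is {\em $c$-competitive} for a class of instances if $\E[\alg]\ge c\cdot\E[\opt]$ on each of them. The {\em optimal ratio} is the supremum of such $c$ over all randomized online algorithms. We use the following known bounds.

\begin{theorem}[\cite{EFGT20,MSV24,CCFPW22}]
\label{thm:known}
For $d$-bounded instances with $d\ge2$, the optimal ratio is at least $d^{-d/(d-1)}$ in the secretary model and at least $1/(d+1)$ in the three prophet models.
\end{theorem}

An upper bound in the i.i.d.\ model holds in all four models. Indeed, an i.i.d.\ instance is both a prophet instance and a prophet secretary instance. Moreover, conditioned on the multiset of its weight functions, its order is uniformly random. So a $c$-competitive secretary algorithm collects at least $c\cdot\E[\opt]$ on it.

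\section{Upper Bound for Hypergraph Matching}
\label{sec:upper}

This section proves our main result. Together with Theorem~\ref{thm:known}, it answers Main Question~1.

\begin{theorem}
\label{thm:main}
In the i.i.d.\ model with weights in $\{0,1\}$, the optimal ratio is at most $(12+o(1))/d$ for $d$-bounded instances, and at most $(\sqrt{12}+o(1))/\sqrt n$ for instances with $n$ offline vertices.
\end{theorem}

The proof has three parts:
\begin{enumerate}
\item We define locks and two ways of combining them (Section~\ref{sec:locks}).
\item We turn a lock into a hard instance (Section~\ref{sec:reduction}).
\item We construct locks with the required parameters (Section~\ref{sec:construction}).
\end{enumerate}

\subsection{Locks}
\label{sec:locks}

\begin{definition}
A {\em $(B,g,p,N)$-lock} consists of a ground set $X$ of size $N$, a set $\codes$ of $B$ {\em codes}, and, for each code $\theta$, a list of $g$ pairwise disjoint subsets $P_{\theta,1},\ldots,P_{\theta,g}$ of $X$, each of size $p$. These are the {\em probes} of $\theta$. The {\em key} of $\theta$ is
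\[
K_\theta=X\setminus(P_{\theta,1}\cup\cdots\cup P_{\theta,g}).
\]
We require that
\begin{equation}
\label{eq:lock}
P_{\gamma,i}\cap K_\theta\ne\emptyset\qquad\text{for all codes }\gamma\ne\theta\text{ and all }i\in[g].
\end{equation}
\end{definition}

In other words, the probes of each code form an induced matching in the hypergraph of all probes, and these matchings share no edge. Discarding codes preserves \eqref{eq:lock}. So does discarding probes, since this only enlarges keys.

\begin{claim}
\label{cl:ops}
\begin{enumerate}
\item[(a)] A $(B,g,p,N)$-lock yields a $(B,r,p,\lceil r/g\rceil N)$-lock for every $r\ge1$.
\item[(b)] A $(B_1,r,p_1,N_1)$-lock and a $(B_2,r,p_2,N_2)$-lock yield a $(B_1B_2,r,p_1+p_2,N_1+N_2)$-lock.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), take $\lceil r/g\rceil$ disjoint copies of the ground set. Give each code its probes from all the copies, and then keep $r$ of them. Condition~\eqref{eq:lock} holds within each copy.

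For (b), take the disjoint union of the two ground sets. The $i$th probe of the code $(\theta_1,\theta_2)$ is the union of the $i$th probes of $\theta_1$ and $\theta_2$, so its key is the union of their keys. Two distinct codes differ in some component, and \eqref{eq:lock} applies in that component.
\end{proof}

\subsection{Reduction: From Locks to Hard Instances}
\label{sec:reduction}

Fix a $(B,r,p,N)$-lock. The offline side consists of $r$ disjoint copies $X^1,\ldots,X^r$ of its ground set and $r$ further vertices $y_1,\ldots,y_r$. A superscript $j$ on a key or probe denotes its copy in $X^j$.

Each of the $m$ online vertices independently draws a uniformly random {\em type} $(i,\theta)\in[r]\times\codes$. We call $i$ its {\em label}. A vertex of type $(i,\theta)$ has one bundle of weight $1$ for every vector of {\em guesses} $\gamma=(\gamma_j)_{j\ne i}$ with $\gamma_j\in\codes$, namely
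\begin{equation}
\label{eq:bundle}
S(i,\theta,\gamma)=\{y_i\}\ \cup\ K^i_\theta\ \cup\ \bigcup_{j\ne i}P^j_{\gamma_j,i}.
\end{equation}
All other sets have weight $0$. There are $r(N+1)$ offline vertices, and every bundle has size
\[
1+(N-pr)+p(r-1)\le N.
\]

\begin{lemma}
\label{lem:opt}
$\E[\opt]\ge r(1-e^{-m/r})$.
\end{lemma}

\begin{proof}
For each label $j$ that occurs, choose one representative vertex with that label, and let $\theta_j$ be its code. Choose $\theta_j$ arbitrarily for the other labels. Serve every representative using the guesses $\gamma_j=\theta_j$.

Each $y_j$ is used at most once. Inside $X^j$, the representative of $j$, if there is one, takes $K^j_{\theta_j}$, and the representative of $i\ne j$ takes $P^j_{\theta_j,i}$. These sets are pairwise disjoint. Hence $\opt$ is at least the number of labels that occur, whose expectation is $r(1-(1-1/r)^m)\ge r(1-e^{-m/r})$.
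\end{proof}

\begin{lemma}
\label{lem:alg}
Every online algorithm has $\E[\alg]\le1+m/B$.
\end{lemma}

\begin{proof}
Condition on the algorithm's random bits and on the history up to and including the first round in which it serves a vertex. If there is no such round, then $\alg=0$. Otherwise let $S(i,\theta,\gamma)$ be the bundle used.

Consider a later vertex, of type $(j,\theta')$. If $j=i$, then all of its bundles contain $y_i$, and it cannot be served. If $j\ne i$, then all of its bundles contain $K^j_{\theta'}$, while $P^j_{\gamma_j,i}$ is already taken. By \eqref{eq:lock}, it can be served only if $\theta'=\gamma_j$. Its type is independent of the conditioning, so this happens with probability at most $1/B$. Summing over the later vertices proves the lemma.
\end{proof}

\subsection{Locks with Many Codes}
\label{sec:construction}

By Lemmas~\ref{lem:opt} and~\ref{lem:alg}, we need a lock with $N=O(r)$ and $B=\omega(r)$.

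\begin{theorem}
\label{thm:lock}
For every sufficiently large $r$ there is a $(B,r,6,N)$-lock with $B\ge r\ln^2r$ and $N\le(12+o(1))r$.
\end{theorem}

We build it in three steps.

\paragraph{Step 1: A lock with probes of size two.}
The following is a version of the construction of Fischer et al.\ \cite{FLNRRS02}, with the density obtained by Goel, Kapralov and Khanna \cite{GKK12}. We include the proof for completeness.

\begin{lemma}
\label{lem:pair}
For every $B\ge3$ there is a $(B,g,2,N)$-lock such that, as $B\to\infty$,
\[
N/g\le4+o(1)\qquad\text{and}\qquad\ln N\le(\ln B)^{1+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $q=\max\{4,\lceil\ln\ln B\rceil\}$, $h=q^2\lceil4\ln B\rceil$ and $\Delta=h/q$. For independent uniform $u,u'\in\{-1,1\}^h$, Hoeffding's inequality gives
\[
\Pr\big[|\ip{u}{u'}|\ge\Delta\big]\le2e^{-h/(2q^2)}\le2/B^2.
\]
By a union bound over $\binom B2$ pairs, there are vectors $u_\theta\in\{-1,1\}^h$, one for each of $B$ codes, with $|\ip{u_\gamma}{u_\theta}|<\Delta$ whenever $\gamma\ne\theta$.

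Let $W=2hq$. The ground set is the disjoint union of $X_L=\{1,\ldots,W\}^h$ and $X_R=\{0,\ldots,W+1\}^h$. Let $I=\{\Delta,\ldots,h-\Delta\}$, viewed as a set of residues modulo $2h$. The code $\theta$ has one probe for every $x\in X_L$ with $\ip{x}{u_\theta}\in I\pmod{2h}$. This probe consists of $x\in X_L$ and $x+u_\theta\in X_R$. The probes of $\theta$ are pairwise disjoint.

The first coordinate of $x$ takes every residue modulo $2h$ equally often, and it has coefficient $\pm1$ in $\ip{x}{u_\theta}$. So every code has the same number $g$ of probes, and
\[
g=W^h\cdot\frac{|I|}{2h}\ge W^h\Big(\frac12-\frac1q\Big),\qquad
N=W^h+(W+2)^h\le W^h\big(1+e^{1/q}\big).
\]
Thus $N/g\le4+O(1/q)$ and $\ln N=O(h\ln(hq))=(\ln B)^{1+o(1)}$.

To check \eqref{eq:lock}, take a probe $\{x,y\}$ of $\gamma$, where $y=x+u_\gamma$, and let $\theta\ne\gamma$. Suppose that $x\notin K_\theta$. Then $\ip{x}{u_\theta}\in I$, and so
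\[
\ip{y}{u_\theta}=\ip{x}{u_\theta}+\ip{u_\gamma}{u_\theta}\in\{1,\ldots,h-1\}\pmod{2h}.
\]
Since $\ip{u_\theta}{u_\theta}=h$, every point $y'\in X_R$ in a probe of $\theta$ has $\ip{y'}{u_\theta}\in I+h\subseteq\{h+1,\ldots,2h-1\}$. Hence $y\in K_\theta$.
\end{proof}

\paragraph{Step 2: Composition with tangent spheres.}
The ground set in Lemma~\ref{lem:pair} is superpolynomial in the number of codes. We will therefore apply it only to squared distances, which take few values.

\begin{lemma}
\label{lem:sphere}
Let $k,M,Z$ be positive integers and let $D=k(Z+M)^2$. If there is a $(D,g,p,N)$-lock, then there is an $(M^k,\,Z^kg,\,2p,\,N')$-lock with $N'\le2(Z+M)^kN$.
\end{lemma}

\begin{proof}
Call the given lock the {\em inner} lock. Let $X$ be its ground set, identify its codes with $\{0,\ldots,D-1\}$, and write $P_{a,i}$ and $K_a$ for its probes and keys.

The new codes are the points of $[M]^k$. Define the set of {\em centers} by
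\[
Y=\{\theta+z,\ \theta-z\ :\ \theta\in[M]^k,\ z\in[Z]^k\}.
\]
Then $|Y|\le2(Z+M)^k$. For $c\in Y$ and $\theta\in[M]^k$, each coordinate of $c-\theta$ has absolute value less than $Z+M$. So the squared Euclidean distance $\|c-\theta\|^2$ is a code of the inner lock.

The new ground set is $Y\times X$. The probes of $\theta$ are
\[
P'_{\theta,(z,i)}=\{\theta+z,\ \theta-z\}\times P_{\|z\|^2,\,i}\qquad(z\in[Z]^k,\ i\in[g]).
\]
The $2Z^k$ points $\theta\pm z$ are distinct, because every $z$ has positive coordinates. Hence each probe has size $2p$, and probes with different $z$ are disjoint. Probes with the same $z$ and different $i$ are disjoint because the inner probes are.

Fix a code $\theta$ and a center $c$. If $P'_{\theta,(z,i)}$ meets $\{c\}\times X$, then $\|z\|^2=\|c-\theta\|^2$. So inside $\{c\}\times X$, the probes of $\theta$ use only inner probes of the code $\|c-\theta\|^2$. The new key $K'_\theta$ therefore satisfies
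\begin{equation}
\label{eq:fiber}
K'_\theta\ \supseteq\ \{c\}\times K_{\|c-\theta\|^2}\qquad\text{for every }c\in Y.
\end{equation}

Now let $\gamma\ne\theta$ and consider a probe $P'_{\gamma,(z,i)}$. By the parallelogram law,
\[
\|\gamma+z-\theta\|^2+\|\gamma-z-\theta\|^2=2\|z\|^2+2\|\gamma-\theta\|^2>2\|z\|^2.
\]
So some $c\in\{\gamma+z,\gamma-z\}$ has $\|c-\theta\|^2\ne\|z\|^2$. By \eqref{eq:lock} for the inner lock, there is a point $x\in P_{\|z\|^2,i}\cap K_{\|c-\theta\|^2}$. Then $(c,x)$ lies in $P'_{\gamma,(z,i)}$, and by \eqref{eq:fiber} it also lies in $K'_\theta$.
\end{proof}

\paragraph{Step 3: Choosing the parameters.}
The first two steps give $r^{1-o(1)}$ codes. A second use of Lemma~\ref{lem:pair} supplies the missing factor.

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
Let $\lambda=\ln r$ and set
\[
k=\lceil\sqrt\lambda\,\rceil,\qquad M=\big\lfloor e^{(\lambda-\lambda^{3/5})/k}\big\rfloor,\qquad Z=k^2M,\qquad D=k(Z+M)^2.
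\]
Then $\ln M=(1+o(1))\sqrt\lambda$ and $\ln D=\Theta(\sqrt\lambda)$. The rounding in $M$ changes $k\ln M$ by $O(k/M)=o(1)$, so
\[
k\ln M=\lambda-\lambda^{3/5}-o(1).
\]

Lemma~\ref{lem:pair} gives a $(D,g_0,2,N_0)$-lock with $N_0/g_0\le4+o(1)$ and $\ln g_0\le\ln N_0\le\lambda^{1/2+o(1)}$. Lemma~\ref{lem:sphere} turns it into an $(M^k,g_1,4,N_1)$-lock with $g_1=Z^kg_0$. We have
\[
\frac{N_1}{g_1}\le2\Big(1+\frac1{k^2}\Big)^k\frac{N_0}{g_0}\le8+o(1)
\]
and
\[
\ln g_1=k\ln M+2k\ln k+\ln g_0\le\lambda-\lambda^{3/5}+\lambda^{1/2+o(1)}.
\]
Thus $g_1=o(r)$. By Claim~\ref{cl:ops}(a), there is a lock with $M^k$ codes, $r$ probes of size $4$ per code, and a ground set of size at most $(r+g_1)N_1/g_1\le(8+o(1))r$.

Next apply Lemma~\ref{lem:pair} with $B_2=\lceil e^{2\lambda^{3/5}}\rceil$ codes. The number of probes per code is at most $\exp(\lambda^{3/5+o(1)})=o(r)$. By Claim~\ref{cl:ops}(a), there is a lock with $B_2$ codes, $r$ probes of size $2$ per code, and a ground set of size at most $(4+o(1))r$.

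Combine the two locks by Claim~\ref{cl:ops}(b). The result has probes of size $6$ and a ground set of size at most $(12+o(1))r$. Its number of codes is $M^kB_2\ge r\,e^{\lambda^{3/5}-o(1)}$, which is at least $r\ln^2r$ for large $r$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the lock of Theorem~\ref{thm:lock}, with ground set of size $N(r)$, and build the instance of Section~\ref{sec:reduction} with $m=\lceil r\ln r\rceil$. Lemma~\ref{lem:opt} gives $\E[\opt]\ge r-1$. Lemma~\ref{lem:alg} gives $\E[\alg]\le1+O(1/\ln r)$. So no algorithm has a ratio above $(1+o(1))/r$ on this instance.

Given $d$, take the largest $r$ with $N(r)\le d$. The instance is $d$-bounded, and $r\ge(1-o(1))d/12$. Given $n$, take the largest $r$ with $r(N(r)+1)\le n$, and add unused offline vertices to reach exactly $n$. Then $r\ge(1-o(1))\sqrt{n/12}$.
\end{proof}

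\noindent{\bf Remark:}
The bound $O(1/d)$ persists if the algorithm may cancel earlier assignments, forfeiting their weight and recovering their items. Call a pair of rounds $s<t$ {\em lucky} if $v_s$ was served with a bundle that correctly guesses the code of $v_t$. Each pair is lucky with probability at most $1/B$. The earliest vertex of the final matching forms a lucky pair with each of the others, so $\E[\alg]\le1+m^2/B$. Combining the lock with itself by Claim~\ref{cl:ops}(b) gives $B\ge r^2\ln^4r$, and hence a ratio of at most $(24+o(1))/d$.

\section{Upper Bound for Partite Hypergraphs}
\label{sec:partite}

An instance is {\em $d$-partite} if $R$ has a fixed coloring with $d$ colors under which every possible bundle is {\em rainbow}, that is, has no two vertices of one color. Each color then defines a partition matroid on the bundles, in which two bundles share a part if they contain the same vertex of that color. A family of bundles is pairwise disjoint exactly when it is independent in all $d$ matroids. Such instances are $d$-bounded, so Theorem~\ref{thm:known} applies to them. We show that it remains tight.

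\begin{theorem}
\label{thm:partite}
In the i.i.d.\ model with weights in $\{0,1\}$, the optimal ratio for $d$-partite instances is $O(1/d)$.
\end{theorem}

\begin{proof}
Let $r$ be large and let $g=28r$. By Theorem~\ref{thm:lock}, after discarding codes, there is a $(g,g,6,N)$-lock with $N\le13g$. As before, the offline vertices are $y_1,\ldots,y_r$ and the points of $r$ copies $X^1,\ldots,X^r$ of its ground set $X$.

We first choose the coloring. Draw $\chi_j(x)\in[12]$ independently and uniformly for all $j\in[r]$ and $x\in X$. The copy of $x$ in $X^j$ gets the color $(x,\chi_j(x))$, and all the $y_j$ get one further color. There are $12N+1=O(r)$ colors, and each $X^j$ is rainbow.

For $i\ne j$, call a probe $P\subseteq X$ {\em $(i,j)$-clean} if $\chi_i(x)\ne\chi_j(x)$ for all $x\in P$. In that case $P^j$ shares no color with $X^i$. A probe is $(i,j)$-clean with probability $(11/12)^6>1/2$, and these events are independent for the $g$ disjoint probes of one code. By Hoeffding's inequality, fewer than $g/4$ of them are clean with probability at most $e^{-g/8}$. For large $r$ we have $r^2g\,e^{-g/8}<1$. So we can fix a coloring in which every code has at least $g/4=7r$ probes that are $(i,j)$-clean, for all $i\ne j$.

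There are $m=r$ online vertices, with independent uniform types $(i,\theta)\in[r]\times\codes$. The bundles of type $(i,\theta)$ have weight $1$. They are the rainbow sets of the form
\[
\{y_i\}\cup K^i_\theta\cup\bigcup_{j\ne i}P^j_{\gamma_j,a_j},\qquad\gamma_j\in\codes,\ a_j\in[g].
\]
Unlike in \eqref{eq:bundle}, a vertex may use any probe of the code that it guesses. The proof of Lemma~\ref{lem:alg} does not depend on which probe is used, so $\E[\alg]\le1+r/g\le2$.

For the optimum, choose representatives and codes $\theta_j$ as in Lemma~\ref{lem:opt}. Go through the pairs $(i,j)$, where $i$ is a label that occurs and $j\ne i$, and give the representative of $i$ an $(i,j)$-clean probe of $\theta_j$ in $X^j$. We exclude the probes in $X^j$ already given to others, of which there are fewer than $r$. We also exclude the probes that share a color with a probe already given to $i$. There are fewer than $6r$ of these, because $X^j$ is rainbow and the probes of $\theta_j$ are disjoint. So a choice always remains.

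The resulting bundles are rainbow and pairwise disjoint. Hence $\E[\opt]\ge(1-1/e)r$, and the ratio is $O(1/r)$. For large $d$ we may take $r=\Omega(d)$.
\end{proof}

\appendix

\section{Generalization to Capacities}
\label{sec:cap}

Suppose now that every offline vertex has {\em capacity} $b$, meaning that it may lie in up to $b$ of the assigned bundles. Bundles are still sets, and each online vertex still gets at most one. We call such an assignment a {\em $b$-matching}.

\begin{theorem}
\label{thm:cap}
Let $b\ge1$. In each of the four models with capacity $b$, the optimal ratio is $\Theta(d^{-1/b})$ for $d$-bounded instances and $\Theta(n^{-1/(b+1)})$ for instances with $n$ offline vertices. The hidden constants do not depend on $b$, $d$ or $n$.
\end{theorem}

The theorem follows from the three lemmas below. The first extends the construction of Section~\ref{sec:reduction}.

\begin{lemma}
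\label{lem:cap-upper}
In the i.i.d.\ model with capacity $b$, the optimal ratio is $O(d^{-1/b})$ for $d$-bounded instances and $O(n^{-1/(b+1)})$ for instances with $n$ offline vertices.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:lock}, there is an absolute constant $s_0\ge2$ such that every $r\ge s_0$ admits a $(B,r,6,N)$-lock with $B\ge r$ and $N\le13r$. Let $s\ge s_0$ be an integer, and take this lock for $r=sb$.

For every set $T\subseteq[r]$ of size $b$ there is an offline vertex $y_T$. For every such $T$ and every $j\in T$ there is a copy $X^{T,j}$ of the ground set. There are $m=r$ online vertices, with independent uniform types. A vertex of type $(i,\theta)$ has one bundle of weight $1$ for every vector of guesses $(\gamma_j)_{j\ne i}$. This bundle contains $y_T$ for all $T\ni i$, and from $X^{T,j}$ it takes
\[
\begin{cases}
\text{the key }K_\theta&\text{if }i=j,\\
\text{all of }X^{T,j}&\text{if }i\in T\setminus\{j\},\\
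\text{the probe }P_{\gamma_j,i}&\text{if }i\notin T.
\end{cases}
\]
We have $\binom rb\le(es)^b$, $\binom{r-1}{b-1}=\frac1s\binom rb$ and $bN\le13sb^2$. So every bundle has size at most
\[
\binom{r-1}{b-1}(1+bN)+6b\binom rb\le20b^2(es)^b\le(55s)^b,
\]
and the number of offline vertices is $\binom rb(1+bN)\le14sb^2(es)^b\le(55s)^{b+1}$.

For the optimum, serve one representative of each label that occurs, with correct guesses as in Lemma~\ref{lem:opt}. Each $y_T$ is used at most $b$ times. At most $b-1$ representatives take all of $X^{T,j}$, and the others take pairwise disjoint subsets of it. So this is a $b$-matching, and $\E[\opt]\ge(1-1/e)r\ge r/2$.

Now consider an online algorithm. Any $b+1$ served vertices have distinct labels. Otherwise their labels lie in some $T$ of size $b$, and $y_T$ is used $b+1$ times. Condition on the algorithm's random bits and on the history up to the round in which it serves its $b$th vertex, if there is one. Let $i_1,\ldots,i_b$ be the labels served, and let $\gamma$ be the guesses of the first served vertex.

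Suppose that a later vertex of type $(j,\theta)$ is served. Then $i_1,\ldots,i_b,j$ are distinct. Let $T=\{i_2,\ldots,i_b,j\}$. The vertices with labels $i_2,\ldots,i_b$ use every point of $X^{T,j}$ a total of $b-1$ times. Hence $P_{\gamma_j,i_1}$ and $K_\theta$ are disjoint, and $\theta=\gamma_j$ by \eqref{eq:lock}. Each later vertex is therefore served with probability at most $1/B$, and $\E[\alg]\le b+m/B\le2b$.

The ratio is thus at most $4b/r=4/s$. Take $s=\lfloor d^{1/b}/55\rfloor$ or $s=\lfloor n^{1/(b+1)}/55\rfloor$, respectively. If this value is below $s_0$, the claim follows from the trivial upper bound of $1$.
\end{proof}

The matching algorithms follow the tentative allocation method of \cite{KRTV13,KRTV14}. We give the analysis to show that the constants are absolute. Let $L_t=\{v_1,\ldots,v_t\}$ and
\[
\alpha=\frac1{e\,(2d)^{1/b}}.
\]

\begin{algorithm}[h]
\caption{Secretary matching with capacity $b$}
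\label{alg:cap}
\begin{algorithmic}[1]
\FOR{$t=\lfloor m/2\rfloor+1,\ldots,m$}
\STATE Let $\mu_t$ be a maximum weight $b$-matching of $L_t$, with ties broken independently of the order
\STATE Let $S_t$ be the bundle of $v_t$ in $\mu_t$, or $\emptyset$ if there is none
\STATE With probability $\alpha$, let $v_t$ {\em request} $S_t$
\IF{$v_t$ made a request and every $u\in S_t$ lies in fewer than $b$ earlier requests}
\STATE Assign $S_t$ to $v_t$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:alg-d}
In each of the four models with capacity $b$, the optimal ratio for $d$-bounded instances is at least $\alpha/4\ge d^{-1/b}/(8e)$.
\end{lemma}

\begin{proof}
In the secretary model we run Algorithm~\ref{alg:cap}, which always outputs a $b$-matching. Fix a round $t>\lfloor m/2\rfloor$, and condition on the set $L_t$ and on $v_t$. This fixes $S_t$. Fix $u\in S_t$, and expose the earlier rounds in reverse order. Given $L_i$ and the rounds after $i$, the vertex $v_i$ is uniform in $L_i$, and $u$ lies in at most $b$ bundles of $\mu_i$. So $u$ is requested in round $i$ with conditional probability at most $\alpha b/i$.

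We have $\sum_{i=\lfloor m/2\rfloor+1}^m1/i\le1$. Summing over all sets of $b$ earlier rounds, the probability that $u$ lies in at least $b$ earlier requests is at most
\begin{equation}
\label{eq:overflow}
\frac{(\alpha b)^b}{b!}\le(e\alpha)^b=\frac1{2d}.
\end{equation}
By a union bound over $S_t$, the vertex $v_t$ receives $S_t$ with conditional probability at least $\alpha/2$. The expected weight of $\mu_t$ is at least $\frac tm\opt$, and $v_t$ is uniform in $L_t$. Hence $\E[w_t(S_t)]\ge\opt/m$. Summing over at least $m/2$ rounds gives $\E[\alg]\ge\frac\alpha4\opt$.

In the prophet models we use all rounds and change the choice of $S_t$. In round $t$, draw fresh weight functions for all the other online vertices. Let $S_t$ be the bundle of $v_t$ in a maximum weight $b$-matching of the resulting instance, with a fixed rule for ties. For a fixed arrival order, the pairs $(w_t,S_t)$ are independent across rounds, and each is distributed as in the offline optimum. Thus
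\[
\sum_t\E[w_t(S_t)]=\E[\opt]\qquad\text{and}\qquad\sum_t\Pr[u\in S_t]\le b\quad\text{for every }u\in R.
\]
The bound \eqref{eq:overflow} holds again, and $\E[\alg]\ge\frac\alpha2\E[\opt]$.
\end{proof}

\begin{lemma}
\label{lem:alg-n}
In each of the four models with capacity $b$, the optimal ratio for instances with $n$ offline vertices is at least $n^{-1/(b+1)}/(16e)$.
\end{lemma}

\begin{proof}
Let $D=n^{b/(b+1)}$. Call a bundle {\em small} if it has size at most $D$, and {\em large} otherwise. We run each of two algorithms with probability $1/2$.

The first applies Lemma~\ref{lem:alg-d} to the small bundles only. It collects at least a $D^{-1/b}/(8e)$ fraction of the expected weight of the small bundles in the optimum.

The second applies Lemma~\ref{lem:alg-d} with $d=1$ to an auxiliary instance. This instance has one offline vertex of capacity $b$, for which $v_t$ has weight $\max_Sw_t(S)$. Each selected vertex receives its best bundle, which is feasible because at most $b$ are selected. The optimum of the original instance has at most $bn/D$ large bundles. Its $b$ heaviest large bundles (all of them, if there are fewer) therefore carry at least a $D/n$ fraction of their total weight. So the second algorithm collects at least a $D/(8en)$ fraction of the expected weight of the large bundles in the optimum.

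Since $D^{-1/b}=D/n=n^{-1/(b+1)}$, the lemma follows.
\end{proof}

\end{document}
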